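# One random tree suffices: a short proof of the multicast capacity of a random network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of the complete graph on $n$ vertices i.i.d. capacities of mean $\mu$, and let $(\alpha+o(1))n$ of the vertices multicast to one another. Swamy, Bhashyam, Sundaresan and Viswanath proved that the capacity is almost surely $(1-\alpha/2+o(1))\mu n$, with or without network coding, and that a decentralized scheme attains it. We give a short proof. The lower bound comes from one explicit random tree: choose a random star, and attach the remaining terminals to it as leaves. The construction works for every $\alpha$ and needs neither matchings nor a reduction to Bernoulli capacities.

## 1. The theorem and its history

Consider the complete graph on $[n]=\{1,\dots,n\}$ with edge capacities $c_e\ge0$. The vertices of $K=[k]$, where $2\le k\le n$, are the *terminals*. A *Steiner tree* is a tree containing $K$. The *routing capacity* is

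$$
\pi=\max\Big\{\sum_T\lambda_T\;:\;\lambda_T\ge0,\quad \sum_{T\ni e}\lambda_T\le c_e\ \text{ for every edge } e\Big\},
$$

where $T$ ranges over Steiner trees.

Suppose each terminal $t$ sends independent data at rate $r_t$ to all other terminals, and the two directions of an edge share its capacity. Let $\chi$ be the supremum of $r_1+\dots+r_k$ when network coding is allowed. A tree can be rooted at any terminal, so routing achieves every rate vector with sum at most $\pi$. In particular $\pi\le\chi$, and the following theorem determines the whole capacity region asymptotically.

**Theorem 1.** *Let $k=k_n$ satisfy $k_n/n\to\alpha\in[0,1]$, and write $\pi_n,\chi_n$ for the two capacities.*

*(a) If $(c_{uv})_{1\le u<v<\infty}$ are i.i.d. and nonnegative, with mean $\mu\in[0,\infty]$, then almost surely*
$$
\lim_{n\to\infty}\frac{\pi_n}{n}=\lim_{n\to\infty}\frac{\chi_n}{n}=\Big(1-\frac\alpha2\Big)\mu .
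$$

*(b) If the capacities of the $n$-th network are i.i.d. Bernoulli$(p_n)$ and $np_n^2/\log n\to\infty$, then almost surely*
$$
\lim_{n\to\infty}\frac{\pi_n}{np_n}=\lim_{n\to\infty}\frac{\chi_n}{np_n}=1-\frac\alpha2 .
$$

*In both cases, any fixed normalized rate below the limit is attained by a decentralized push-pull scheme without coding, almost surely for all large $n$.*

**Previous results.** Part (a) is the main theorem of Swamy, Bhashyam, Sundaresan and Viswanath [10, Theorems 2, 3 and 12]. They prove (b) for $k=n$ [10, Theorem 13] and remark that general $k$ is similar. Their lower bound has four stages.

1. Truncate the capacities and slice them into Bernoulli layers.
2. Use Hall's theorem to bound the probability that a random bipartite graph has no perfect matching.
3. Analyse two matching-based algorithms, one on the edges between terminals and one on the other edges.
4. Combine these, treating $\alpha=0$, $\alpha=1$ and $0<\alpha<1$ separately.

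For vanishing $p_n$, they repeat the analysis with a sharper matching estimate. I know of no other proof for general $\alpha$.

More is known for $k=n$ with Bernoulli capacities. Extending work of Catlin, Chen and Palmer [2], Gao, Pérez-Giménez and Sato [6] determined the exact spanning-tree packing number of $G(n,p)$, with high probability, for every $p$. Their proof uses the Tutte–Nash-Williams formula, which does not extend to Steiner trees.

**What is new.** The contribution is the proof of the lower bound in Section 2. One deterministic inequality, Lemma 2, replaces the slicing, the matching theory, both algorithms and the case distinction. The Chernoff bound then gives (a) and (b) together. Section 3 proves the upper bound by cut counting, much as in [9, 10]. Section 4 restates the random tree as a push-pull scheme.

An appendix, not needed for Theorem 1, gives a short proof that the two original algorithms of [10] also succeed.

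**Ideas used.** Distributing content over stars, some centred at non-receivers, appears in Mutualcast [8]. Routing through a random intermediate vertex goes back to Valiant and Brebner [11]. Two-step routes were used for multicommodity flow in this random model in [1, 7]. Turning a random tree into a fractional packing is standard; see, for example, [3].

**Tools.** We use the strong law of large numbers, the cut-set bound (stated in Section 3), and the Chernoff bound [4, Theorem 1.1]. The last says that a sum $X$ of independent $[0,1]$-valued variables satisfies
$$
\Pr\big(|X-\mathbb EX|>\varepsilon\,\mathbb EX\big)\le 2e^{-\varepsilon^2\mathbb EX/3}\qquad(0<\varepsilon<1).
$$
A union bound and the Borel–Cantelli lemma give the form we need.

> **(C)** Suppose that for each $n$ we have polynomially many such sums, and that their smallest mean divided by $\log n$ tends to infinity. Then almost surely all of them are $1+o(1)$ times their means, uniformly.

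## 2. The lower bound

Give each vertex a weight:
$$
w_u=\begin{cases}1/2,&u\in K,\\ 1,&u\notin K,\end{cases}
\qquad\qquad W=\sum_u w_u=n-\frac k2 .
$$

If all capacities equal $1$, we get a packing of value $W$ by giving weight $w_u$ to the star that joins $u$ to the terminals. With random capacities, a single vertex may be poorly connected to some terminals. We therefore replace the centre of the star by a set of vertices. This set is large enough to average out the capacities, and small enough to be connected cheaply.

Fix a threshold $\theta>0$ and an integer $m\ge1$, and put $c_{vv}=0$. For each vertex $v$ and each residue $j$ modulo $m$, let
$$
\Gamma(v)=\{u: c_{uv}\ge\theta\},\qquad S(v,j)=\{u\in\Gamma(v): u\equiv j \pmod m\}.
$$
Define
$$
D=\max_v|\Gamma(v)|,\qquad Z=\min_{v,\,j}\ \min_{t\in K\setminus\{v\}}\ \sum_{u\in S(v,j)}w_u\,c_{ut}.
$$

**Lemma 2.** *For any capacities with $Z>0$,*
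$$
\pi\ \ge\ R:=\frac{nm}{D/Z+2/\theta}.
$$

*Proof.* Choose one of the $nm$ pairs $(v,j)$ uniformly at random, and take the star joining $v$ to $S(v,j)$. Attach each terminal $t$ outside this star, as a leaf, to a vertex $u\in S(v,j)$ chosen with probability proportional to $w_uc_{ut}$. The result is a random Steiner tree $\mathbf T$. An edge $e$ can enter it in two ways.

*As a star edge.* The edge $e$ lies in at most two of the $nm$ stars, and in none unless $c_e\ge\theta$. So this has probability at most
$$
\frac{2}{nm}\cdot\frac{c_e}{\theta}.\tag{1}
$$

*As an attaching edge.* A vertex $u$ lies in $|\Gamma(u)|\le D$ of the sets $S(v,j)$. Hence a terminal $t$ is attached to $u$ with probability at most
$$
\frac{D}{nm}\cdot\frac{w_uc_{ut}}{Z}.\tag{2}
$$
Sum (2) over the ways of writing $e=ut$ with $t\in K$. The weights $w_u$ add up to $\frac12+\frac12$, to $1$, or to $0$, according as $e$ has two, one or no ends in $K$. So the sum is at most $Dc_e/(nmZ)$.

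Altogether,
$$
\Pr(e\in\mathbf T)\le\frac{c_e}{nm}\Big(\frac DZ+\frac2\theta\Big)=\frac{c_e}{R}.
$$
Thus $\lambda_T=R\Pr(\mathbf T=T)$ is a feasible packing of value $R$. ∎

**Proof of the lower bound in Theorem 1.** In case (b), write $\mu=p_n$. The case $\mu=0$ is trivial, so let $\mu>0$.

First suppose the capacities lie in $[0,1]$. Fix $m$, take $\theta=\mu$, and put $q=\Pr(c_e\ge\mu)$. In case (a), $q$ and $\mu$ are positive constants. In case (b), $q=\mu=p_n$. Either way, $nq\mu/\log n\to\infty$.

Each $|\Gamma(v)|$ is binomial with mean $(n-1)q$. Each sum in the definition of $Z$ equals
$$
\sum_{u\equiv j\ (\mathrm{mod}\ m),\ \ u\ne v,t}\mathbf 1\{c_{vu}\ge\mu\}\;w_u\,c_{ut}.
$$
Since $v\ne t$, the edges appearing here are all distinct. The terms are therefore independent, lie in $[0,1]$, and have means $q\mu w_u$. A residue class has $n/m+O(1)$ vertices, of which $k/m+O(1)$ are terminals. So the sum has mean $q\mu\,(W/m+O(1))$, where $n/2\le W\le n$.

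By (C), almost surely
$$
D\sim nq,\qquad Z\sim q\mu W/m .
$$
Lemma 2 now gives
$$
\pi_n\ \ge\ R\ \sim\ \frac{\mu W}{1+2W/(nm)}\ \ge\ \frac{\mu W}{1+2/m}.\tag{3}
$$
Since $W/n\to1-\alpha/2$ and $m$ is an arbitrary positive integer, the lower bound follows.

For a general distribution in (a), apply this to the capacities $\min(c_e,M)/M$ for each positive integer $M$. Almost surely, for every $M$,
$$
\liminf_{n\to\infty}\frac{\pi_n}{n}\ \ge\ \Big(1-\frac\alpha2\Big)\,\mathbb E\min(c_e,M).
$$
Let $M\to\infty$ and use monotone convergence. ∎

## 3. The upper bound

We may assume $0<\mu<\infty$, again writing $\mu=p_n$ in case (b).

A scheme, coded or not, divides each capacity between the two directions of its edge. Let $r=r_1+\dots+r_k$. We need the cut-set bound [5, Chapter 15] only at single terminals. It says that the capacity directed out of $t$ is at least $r_t$, and the capacity directed into $t$ is at least $r-r_t$.

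Adding these two inequalities at $t=1$ gives the first bound below. Summing the incoming inequality over all $t\in K$ gives the second:
$$
\chi_n\le\sum_{u=2}^n c_{1u},\qquad\qquad (k_n-1)\,\chi_n\le\sum_{e\cap K\ne\emptyset}c_e .\tag{4}
$$

If $\alpha=0$, use the first bound. Its right side is almost surely asymptotic to $\mu n$, by the strong law in case (a) and by (C) in case (b).

If $\alpha>0$, use the second bound, enlarging $K$ on the right to $[\ell_n]$, where $\ell_n=\max_{i\le n}k_i\sim\alpha n$. The edges of the $n$-th network that meet $[\ell_n]$ form an increasing sequence of sets, of sizes
$$
\ell_n(n-\ell_n)+\binom{\ell_n}{2}\sim\alpha\Big(1-\frac\alpha2\Big)n^2 .
$$
By the strong law in case (a) and by (C) in case (b), their total capacity is almost surely asymptotic to $\alpha(1-\alpha/2)\mu n^2$. Divide by $k_n-1\sim\alpha n$.

In either case $\chi_n\le(1-\alpha/2+o(1))\mu n$ almost surely. Since $\pi_n\le\chi_n$, all the limits in Theorem 1 follow. ∎

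## 4. The tree as a push-pull scheme

For a terminal $t\ne v$ and a vertex $u\in S(v,j)$, let
$$
P_{v,j}(t,u)=\frac{w_uc_{ut}}{\sum_{x\in S(v,j)}w_xc_{xt}}\ \le\ \frac{w_uc_{ut}}{Z}.
$$
A source $s\in K$ with a stream of rate $r\le R$ cuts it into $nm$ equal pieces, labelled $(v,j)$. Piece $(v,j)$ travels as follows.

1. **Push.** If $s\ne v$, the source sends the piece to $v$, routing a fraction $P_{v,j}(s,u)$ along $s\to u\to v$ for each $u\in S(v,j)$.
2. **Push.** The vertex $v$ sends each $u\in S(v,j)$ the part of the piece that $u$ lacks.
3. **Pull.** Each terminal $t\notin\{s,v\}$ collects the piece in disjoint parts, taking a fraction $P_{v,j}(t,u)$ from each $u\in S(v,j)$.

The transfers between $v$ and a vertex $u\in S(v,j)$ total at most one piece, counting both directions. Every other transfer is a fraction $P_{v,j}(t,u)$ of a piece on the edge $ut$, made once for each terminal $t\ne v$. Hence (1) and (2) bound the loads per unit of rate, and each edge $e$ carries at most $rc_e/R\le c_e$. The loads are linear in $r$, so several sources with total rate at most $R$ can run the scheme simultaneously.

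The scheme is decentralized. Besides the global parameters and vertex labels, a vertex needs only its own edge capacities, and $w_u$ and $\Gamma(u)$ for each neighbour $u$. This corresponds to the exchange of lists between neighbours in [10], but no matching is computed.

By (3), a large enough $m$ gives any fixed normalized rate below the limit. In case (a) we first truncate the capacities at a large enough $M$. This completes the proof of Theorem 1. ∎

**Remark.** Our trees have diameter at most $4$, and this cannot be lowered in general. A tree of diameter at most $3$ has two vertices such that every other vertex is adjacent to one of them. In $G(n,p)$, a Steiner tree of this kind exists with probability at most $n^2\big(1-(1-p)^2\big)^{k-2}$. This is summable for fixed $p<1$ and $\alpha>0$.

## Appendix. The original algorithms

For Bernoulli capacities, the algorithms of [10] move whole bits and use at most three hops, whereas our scheme splits the stream and uses four. We show that their guarantees [10, Theorems 4, 10, 11 and 13] also need no matching theory. The idea is folklore: greedy matching succeeds when one side has vertices to spare.

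Let $U$ be a set of $N$ vertices other than the source $s$. Each unit link within $U\cup\{s\}$ is present independently with probability $p=p_N$. The source sends $b$ distinct bits to its first $b$ neighbours in $U$, called *owners*. The two algorithms differ as follows.

- **ALLCAST.** The receivers are the vertices of $U$. Links inside $U$ are oriented by independent fair coins. Put $\rho=p/2$.
- **MaxFlowPUSHPULL.** The receivers are $O(N)$ further vertices. Each is linked to each vertex of $U$ independently with probability $p$, and these links point to the receiver. Inside $U$, only links from owners to non-owners are used. Put $\rho=p$.

In both, $b=\lfloor(1-\varepsilon)N\rho\rfloor$, and each owner sends its bit along all its outgoing links. The *helpers* of a receiver are its in-neighbours in $U$ that are not owners. The algorithm succeeds if every receiver can match its missing bits to distinct helpers that got those bits from their owners. No link then carries more than one bit.

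**Proposition 3.** *Fix $0<\varepsilon<1$ and suppose $Np^2/\log N\to\infty$. Almost surely, both algorithms succeed for all large $N$.*

*Proof.* By (C), almost surely for all large $N$, the source has at least $b$ neighbours in $U$ and every receiver $t$ has $d_t\ge b+\varepsilon N\rho/2$ in-neighbours in $U$.

Fix $t$. Condition on the links at $s$ and $t$ and their directions, and suppose these inequalities hold at $s$ and $t$. If $h$ in-neighbours of $t$ are owners, then $t$ lacks at most $b-h$ bits and has $d_t-h$ helpers.

Take the missing bits in order, and assign each to the first unused helper that holds it. At least $d_t-b$ helpers are unused at every step. The links from the current bit's owner to these helpers have not yet been examined, so each of them holds the bit independently with probability $\rho$. The step therefore fails with probability at most
$$
(1-\rho)^{d_t-b}\le e^{-\varepsilon N\rho^2/2}.
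$$
There are $O(N^2)$ pairs of a receiver and a bit, and $\sum_N N^2e^{-\varepsilon N\rho^2/2}<\infty$. The Borel–Cantelli lemma finishes the proof. ∎

## References

1. D. J. Aldous, C. McDiarmid and A. Scott, Uniform multicommodity flow through the complete graph with random edge-capacities, *Oper. Res. Lett.* 37 (2009), 299–302.
2. P. A. Catlin, Z.-H. Chen and E. M. Palmer, On the edge arboricity of a random graph, *Ars Combin.* 35A (1993), 129–134.
3. A. Chattopadhyay, M. Langberg, S. Li and A. Rudra, Tight network topology dependent bounds on rounds of communication, arXiv:1608.03313.
4. D. P. Dubhashi and A. Panconesi, *Concentration of Measure for the Analysis of Randomized Algorithms*, Cambridge University Press, 2009.
5. A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.
6. P. Gao, X. Pérez-Giménez and C. M. Sato, Arboricity and spanning-tree packing in random graphs, *Random Structures Algorithms* 52 (2018), 495–535; arXiv:1303.3881.
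7. M. Khandwawala and R. Sundaresan, Optimal multicommodity flow through the complete graph with random edge capacities, *J. Appl. Probab.* 47 (2010), 201–215.
8. J. Li, P. A. Chou and C. Zhang, Mutualcast: an efficient mechanism for one-to-many content distribution, *ACM SIGCOMM Asia Workshop*, 2005.
9. Z. Li, B. Li and L. C. Lau, A constant bound on throughput improvement of multicast network coding in undirected networks, *IEEE Trans. Inform. Theory* 55 (2009), 1016–1026.
10. V. N. Swamy, S. Bhashyam, R. Sundaresan and P. Viswanath, An asymptotically optimal push-pull method for multicasting over a random network, *IEEE Trans. Inform. Theory* 59 (2013), 5075–5087; arXiv:1210.3187.
11. L. G. Valiant and G. J. Brebner, Universal schemes for parallel communication, *Proc. 13th ACM Symposium on Theory of Computing* (1981), 263–277.
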